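\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dt}{\bullet}

\begin{document}
\title[The singular Lefschetz $(1,1)$ theorem]{The singular Lefschetz $(1,1)$ theorem via an embedded resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

On a smooth complex projective variety $X$, the Chern classes of line bundles are exactly the elements of $H^2(X,\Z(1))$ which map into $F^1H^2(X,\C)$. This is the Lefschetz $(1,1)$ theorem. Mixed Hodge theory gives the statement a meaning for singular $X$, but Barbieri-Viale and Srinivas \cite{bs} showed that it fails already for normal surfaces. Arapura \cite[thm 7.8]{arapura} proved that it holds for every projective variety once the Picard group is replaced by motivic cohomology: the image of the cycle map
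$$c:H^2_M(X,\Z(1))\to H^2(X,\Z(1))$$
is the preimage of $F^1$. In this note we give a short proof of his theorem (theorem~\ref{thm:Lef}), with integer coefficients and arbitrary singularities, including the construction of $c$.

The idea is to blow up the ambient space. Embed $X$ in $\PP^N$, and blow up smooth centres until the preimage $E$ of $X$ is a normal crossing divisor. One exact sequence shows that the source and target of $c$ inject into the corresponding groups of $E$, and that the two images are cut out by the same condition: degree zero on every curve contracted by $E\to X$. Motivic classes on $E$ are just line bundles, so we obtain a cartesian square
$$
\xymatrix{
H^2_M(X,\Z(1))\ar@{^{(}->}[r]\ar@{-->}[d]_{c} & \Pic(E)\ar[d]^{c_1}\\
H^2(X,\Z(1))\ar@{^{(}->}[r] & H^2(E,\Z(1))
}
$$
This defines $c$ and reduces the theorem to $E$, where the classical proof by the exponential sequence works.

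The earlier arguments run the exponential sequence on a smooth simplicial resolution $\tilde X_\dt\to X$. It was known that this identifies the integral classes in $F^1$ with Chern classes of simplicial line bundles; see \cite[\S 1]{bv} and \cite[\S 3]{brs}. Arapura identifies $\Pic(\tilde X_\dt)$ with motivic cohomology by way of Bloch's cycle complexes \cite[\S\S 5, 7]{arapura}. That step can be shortened using the formula $\Z(1)\simeq\OO^*[-1]$, but one must still build $\tilde X_\dt$, descend both cohomology theories along it, and apply GAGA to it. The proof below omits these steps. It takes Deligne's Hodge filtration as given, since this is needed to state the theorem, and uses only its strict functoriality and its textbook description for normal crossings. For the relation between weight one motivic cohomology and Hodge theory in other degrees, see the recent work of Burke, Popa and Shen \cite{bps}.

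The device of replacing $X$ by its preimage in an embedded resolution is borrowed from the study of the Hodge filtration and the Du Bois complex, notably from Esnault \cite{esnault} and Schwede \cite{schwede}; see also \cite[rmk 1.5a]{jksy}. The two lemmas on normal crossings in section~\ref{sect:nc} are known, and we include their proofs. What is added here is the integral descent statement, proposition~\ref{prop:descent}, for both theories at once, and its use to construct $c$ and compute the image.

Varieties are reduced separated schemes of finite type over $\C$, and they may be reducible or disconnected. We abbreviate $H^i_M(Y,\Z(1))$ to $H^i_M(Y)$, and write $H^i(Y)$ for singular cohomology with coefficients in $\Z(1)=2\pi i\,\Z$. For projective $Y$, a {\em Hodge cycle} (of weight $2$) is an element of $H^2(Y)$ whose image in $H^2(Y,\C)$ lies in $F^1$. In particular, torsion classes are Hodge cycles.

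\section{Motivic cohomology in weight one}\label{sect:mot}

We collect the standard facts that will be used. As in \cite{fv} and \cite[\S 4]{arapura}, $H^i_M(Y)$ is the hypercohomology of the motivic complex $\Z(1)$ in the cdh topology. On smooth varieties, this complex is Zariski locally quasi-isomorphic to $\OO^*[-1]$ \cite[thms 4.1, 16.7]{mvw}. By resolution of singularities, smooth varieties form a basis for the cdh topology. So if $\G$ is the cdh sheaf associated to $\OO^*$, then
$$H^{i+1}_M(Y)=H^{i}(Y_{cdh},\G)$$
for every variety $Y$. Change of topology gives natural maps
\begin{equation}\label{eq:comp}
H^i(Y_{zar},\OO_Y^*)\to H^{i+1}_M(Y).
\end{equation}
In particular, a line bundle $L$ has a class $[L]\in H^2_M(Y)$.

When $Y$ is smooth, the maps \eqref{eq:comp} are isomorphisms \cite[props 13.9, 13.27]{mvw}. In this case $\OO_Y^*$ has a two term flasque resolution, by rational functions and divisors. Hence
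\begin{equation}\label{eq:smooth}
H^2_M(Y)=\Pic(Y),\qquad H^3_M(Y)=0\qquad (Y\text{ smooth}).
\end{equation}

A {\em blow up square} consists of a proper map $Y'\to Y$, a closed subvariety $Z\subset Y$ over whose complement the map is an isomorphism, and the reduced preimage $Z'$ of $Z$. The associated sequence of free abelian cdh sheaves
$$0\to \Z[Z']\to \Z[Y']\oplus\Z[Z]\to \Z[Y]\to 0$$
is exact \cite[lemma 12.1]{sv}. So an injective resolution $\G\to\I^\dt$ gives an exact sequence
\begin{equation}\label{eq:inj}
0\to \I^\dt(Y)\to \I^\dt(Y')\oplus \I^\dt(Z)\to \I^\dt(Z')\to 0,
\end{equation}
and therefore the Mayer-Vietoris sequence
\begin{equation}\label{eq:MV}
\cdots\to H^i_M(Y)\to H^i_M(Y')\oplus H^i_M(Z)\to H^i_M(Z')\to H^{i+1}_M(Y)\to\cdots
\end{equation}
Singular cohomology has the same sequence, because $H^*(Y,Z)\cong H^*(Y',Z')$ by excision.

\section{Normal crossing divisors}\label{sect:nc}

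By a {\em normal crossing divisor} we mean a union $E=E_1\cup\dots\cup E_r$ of smooth divisors in a smooth variety, such that the local equations of the $E_i$ through any point are part of a coordinate system. The $E_i$ may be disconnected or empty. For the first lemma, compare Kohrita \cite[lemma 3.4]{kohrita}.

\begin{lemma}\label{lemma:pic}
If $E$ is a normal crossing divisor, then $\Pic(E)\to H^2_M(E)$ is an isomorphism.
\end{lemma}

\begin{proof}
We show by induction on $r$ that \eqref{eq:comp} is an isomorphism for $E$ in all degrees. When $r=1$, $E$ is smooth. Otherwise let $A=E_1\cup\dots\cup E_{r-1}$ and $B=E_r$. The scheme $D=A\cap B$ is a normal crossing divisor in $B$ with $r-1$ members, and $B\to E$, $A\subset E$ form a blow up square. We have a commutative diagram of complexes of Zariski sheaves on $E$
$$
\xymatrix{
1\ar[r] & \OO_E^*\ar[r]\ar[d] & \OO_B^*\times\OO_A^*\ar[r]\ar[d] & \OO_D^*\ar[r]\ar[d] & 1\\
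0\ar[r] & \I_E^\dt\ar[r] & \I_B^\dt\oplus\I_A^\dt\ar[r] & \I_D^\dt\ar[r] & 0
}
$$
where $\I_Y^\dt$ is the complex of flasque sheaves $U\mapsto\I^\dt(U\cap Y)$. The top row is exact because $\OO_E=\OO_B\times_{\OO_D}\OO_A$ and units lift along surjections of local rings. The bottom row is exact by \eqref{eq:inj}. The vertical arrows induce the maps \eqref{eq:comp}. These are isomorphisms for $A$, $B$ and $D$ by induction, and so for $E$ by the five lemma.
\end{proof}

\begin{lemma}\label{lemma:exp}
If $E$ is a projective normal crossing divisor, then the image of $c_1:\Pic(E)\to H^2(E)$ is the group of Hodge cycles.
\end{lemma}

\begin{proof}
In this proof all sheaves are analytic. By GAGA and the exponential sequence, the image of $c_1$ is the kernel of $H^2(E)\to H^2(E,\OO_E)$. So we need to know that
\begin{equation}\label{eq:F1}
F^1H^2(E,\C)=\ker\,[H^2(E,\C)\to H^2(E,\OO_E)].
\end{equation}
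Recall the description of the Hodge filtration for normal crossings \cite[\S 4]{gs}. The total complex $K$ of
$$\bigoplus_i\Omega^\dt_{E_i}\to\bigoplus_{i<j}\Omega^\dt_{E_i\cap E_j}\to\cdots$$
resolves $\C_E$, and $F^1H^2(E,\C)$ is the image of $H^2(E,F^1K)$, where $F^1K$ consists of the forms of positive degree. Equivalently, it is the kernel of the map to $H^2(E,K/F^1K)$. Thus \eqref{eq:F1} follows from the exactness of
$$0\to\OO_E\to\bigoplus_i\OO_{E_i}\to\bigoplus_{i<j}\OO_{E_i\cap E_j}\to\cdots$$
To check this at a point where $E=\{z_1\cdots z_s=0\}$, sort the monomials of a power series according to the set $S$ of those $z_1,\dots,z_s$ which do not occur in them. The complex of stalks splits into summands indexed by the nonempty sets $S$. Each summand is the augmented cochain complex of the simplex on $S$, with coefficients in a vector space, and so is exact.
\end{proof}

\section{Classes of degree zero descend}\label{sect:descent}

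Let $X$ be a projective variety, and embed it as a proper closed subvariety of $P=\PP^N$. By Hironaka's principalization theorem \cite{hironaka}, \cite[thm 3.21]{kollar}, there is a blow up square
\begin{equation}\label{eq:res}
\xymatrix{
E\ar[r]\ar[d]_{\pi} & \tilde P\ar[d]^{\pi}\\
X\ar[r] & P
}
\end{equation}
in which $E$ is a normal crossing divisor and $\tilde P\to P$ is a composite of blow ups along smooth connected centres. We may take the centres to have codimension at least $2$, since blowing up a divisor changes nothing. We call \eqref{eq:res} an {\em embedded resolution}.

Throughout this section, $h$ stands for either of the functors $H^2_M$ and $H^2$. If $C$ is a smooth connected projective curve, then $h(C)$ is $\Pic(C)$ or $\Z$, so its elements have a degree. A {\em contracted curve} is a nonconstant map $\gamma$ from such a curve to $\tilde P$, or to $E$, for which $\pi\gamma$ is constant. Every contracted curve of $\tilde P$ lies in $E$. A class $a$ in $h(\tilde P)$ or $h(E)$ is {\em $\pi$-trivial} if $\deg\gamma^*a=0$ for all contracted curves. Classes pulled back under $\pi$ are $\pi$-trivial, because $h$ vanishes on a point. This condition is familiar from the study of rational classes on a desingularization of $X$ itself; see \cite[\S 12.1]{km} and \cite[\S 1]{arapura}.

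\begin{lemma}\label{lemma:ambient}
The map $\pi^*:h(P)\to h(\tilde P)$ is injective, and its image is the group of $\pi$-trivial classes.
\end{lemma}

\begin{proof}
We prove this for any composite of blow ups along smooth connected centres of codimension at least $2$, by induction on their number. Write $\pi=\rho\sigma$, where $\sigma:\tilde P\to Q$ is the last blow up. Let $e\in h(\tilde P)$ be the class of its exceptional divisor. The usual formulas for the Picard group and the cohomology of a blow up \cite[ex II.8.5]{hartshorne}, \cite[chap 4 \S 6]{gh} say that $\sigma^*$ is injective and
$$h(\tilde P)=\sigma^*h(Q)\oplus\Z e.$$
Suppose that $a=\sigma^*b+ne$ is $\pi$-trivial. Its degree on a line in a nontrivial fibre of $\sigma$ is $-n$, so $n=0$. Any curve in $Q$ lifts to $\tilde P$ after a finite cover, so $b$ is $\rho$-trivial. By induction, $b$ comes from $h(P)$.
\end{proof}

The key point is that the same statement holds over $X$.

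\begin{prop}\label{prop:descent}
The map $\pi^*:h(X)\to h(E)$ is injective, and its image is the group of $\pi$-trivial classes.
\end{prop}

\begin{proof}
We have $H^3(\PP^N)=0$, and $H^3_M(\PP^N)=0$ by \eqref{eq:smooth}. So in both theories, the Mayer-Vietoris sequence of \eqref{eq:res} reads
$$h(P)\to h(\tilde P)\oplus h(X)\to h(E)\to 0.$$
If $x\in h(X)$ and $\pi^*x=0$, then $(0,x)=(\pi^*p,\,p|_X)$ for some $p\in h(P)$. The lemma gives $p=0$, and so $x=0$.

Now let $a\in h(E)$ be $\pi$-trivial, and write $a=b|_E+\pi^*x$ with $b\in h(\tilde P)$ and $x\in h(X)$. Since $a$ and $\pi^*x$ are $\pi$-trivial and all contracted curves lie in $E$, the class $b$ is $\pi$-trivial. The lemma gives $b=\pi^*p$, and so $a=\pi^*(p|_X+x)$.
\end{proof}

Together with lemma~\ref{lemma:pic}, this describes motivic classes in classical terms.

\begin{cor}\label{cor:HM}
Pullback identifies $H^2_M(X)$ with the group of isomorphism classes of line bundles on $E$ having degree zero on every contracted curve.
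\end{cor}

\begin{ex}
Let $X\subset\PP^2$ be a nodal cubic, and blow up the node. Then $E$ consists of two smooth rational curves meeting in two points, so $\Pic(E)\cong\C^*\times\Z^2$. One of the curves is contracted, and $H^2_M(X)\cong\C^*\times\Z$. The factor $\C^*$ is visible on $E$, although it dies on the desingularization of $X$.
\end{ex}

\section{Lefschetz $(1,1)$ theorem}\label{sect:Lef}

Keep the embedded resolution \eqref{eq:res}. For $\xi\in H^2_M(X)$, let $L_\xi\in\Pic(E)$ be the line bundle with $[L_\xi]=\pi^*\xi$. A line bundle and its Chern class have the same degree on every curve, so $c_1(L_\xi)$ is $\pi$-trivial. By proposition~\ref{prop:descent}, the formula
\begin{equation}\label{eq:c}
\pi^*c(\xi)=c_1(L_\xi)
\end{equation}
defines a homomorphism $c:H^2_M(X)\to H^2(X)$. The proof of the theorem will use only this formula. The next proposition serves to identify $c$ as the cycle map.

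\begin{prop}\label{prop:c}
\leavevmode
\begin{enumerate}
\item If $L\in\Pic(X)$, then $c([L])=c_1(L)$.
\item The map $c$ is independent of the embedded resolution, and commutes with pullback under all morphisms of projective varieties.
\item It is the only natural transformation $H^2_M\to H^2$ on projective varieties which agrees with $c_1$ on projective spaces.
\end{enumerate}
\end{prop}

\begin{proof}
If $\xi=[L]$, then $L_\xi=\pi^*L$. This gives (1), for any choice of embedded resolution.

For (2), let $f:X'\to X$ be a morphism, and let $c'$ be defined using an arbitrary embedded resolution $E'\to X'$. Put $W=(E'\times_XE)_{red}$, with projection $q:W\to X'$. Up to nilpotents, $W\to E'$ and $E'\to X'$ are base changes of composites of blow ups of smooth varieties along smooth centres. So $q$ is a composite of proper maps $g$ whose fibres are points or projective spaces. Such a map satisfies $g_*\Z=\Z$ and $R^1g_*\Z=0$ by proper base change, so $g^*$ is injective on $H^2$ by the Leray spectral sequence. Hence $q^*$ is injective on $H^2$.

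The pullbacks to $W$ of $L_\xi\in\Pic(E)$ and $L_{f^*\xi}\in\Pic(E')$ have the same motivic class $q^*f^*\xi$. By (1) applied to $W$, they have the same Chern class. In view of \eqref{eq:c}, this says that $q^*f^*c(\xi)=q^*c'(f^*\xi)$. Therefore $f^*c(\xi)=c'(f^*\xi)$. Taking $f$ to be the identity shows that the choices do not matter.

For (3), let $t$ be another such transformation. Since $\Pic(E)$ is generated by very ample bundles, $t([L])=c_1(L)$ for all $L\in\Pic(E)$. Thus $\pi^*t(\xi)=t([L_\xi])=c_1(L_\xi)$, and $t=c$ by \eqref{eq:c}.
\end{proof}

By (3), $c$ coincides with the cycle map of \cite[\S 7]{arapura}. It remains to read off its image.

\begin{thm}[Arapura]\label{thm:Lef}
Let $X$ be a complex projective variety. An element of $H^2(X,\Z(1))$ lies in the image of
$$c:H^2_M(X,\Z(1))\to H^2(X,\Z(1))$$
if and only if it is a Hodge cycle.
\end{thm}

\begin{proof}
For $\alpha\in H^2(X)$, consider the following conditions.
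\begin{enumerate}
\item[(a)] $\alpha=c(\xi)$ for some $\xi\in H^2_M(X)$.
\item[(b)] $\pi^*\alpha=c_1(L)$ for some $L\in\Pic(E)$.
\item[(c)] $\pi^*\alpha$ is a Hodge cycle on $E$.
\item[(d)] $\alpha$ is a Hodge cycle on $X$.
\end{enumerate}
Formula \eqref{eq:c} shows that (a) implies (b). If (b) holds, then $L$ has degree zero on contracted curves, because $\pi^*\alpha$ does. So $L=L_\xi$ for some $\xi$ by corollary~\ref{cor:HM}, and $\alpha=c(\xi)$ by \eqref{eq:c}.

Conditions (b) and (c) are equivalent by lemma~\ref{lemma:exp}.

Finally, $\pi^*:H^2(X,\C)\to H^2(E,\C)$ is injective by proposition~\ref{prop:descent}. It is a morphism of mixed Hodge structures, and is therefore strict for $F$ \cite[2.3.5, 8.2.2]{deligne}. So the preimage of $F^1$ is $F^1$, which is the equivalence of (c) and (d).
\end{proof}

\end{document}
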